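\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bS}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[Laplace operator of the Dirichlet--Ferguson measure]{The Laplace operator of the Dirichlet--Ferguson measure in dimension one}
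\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be the $L^2$-Wasserstein space over the circle, and let $\D$ be the Dirichlet--Ferguson measure on $\PP$, i.e., the normalized gamma measure. We study the generator of the Cheeger energy of $(\PP,W_2,\D)$. Over a manifold of dimension at least two, this operator is known to describe independent Brownian atoms of constant masses, and it is not ergodic. We settle the remaining one-dimensional case, in which atoms collide. We determine the domain of the energy and prove the Sobolev-to-Lipschitz property, Varadhan's formula, and a spectral gap which is uniform in the intensity of $\D$. The main result is that the semigroup is ultracontractive and that the number of eigenvalues below $\lambda$ is $\exp(\lambda^{1/4+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

In many models of physics, population biology and statistics, the state of a system is a distribution of mass. Analysis on the space of such states requires a gradient and a reference measure. Together they give a Dirichlet form, whose generator serves as a Laplace operator and whose diffusion serves as Brownian motion. One then asks whether this diffusion explores the whole space, how fast it does so, and whether its short-time behavior reflects the metric.

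For Poisson measure on a configuration space, such an analysis was developed in \cite{AKR}. The gamma measure lives on discrete measures $\eta=\sum_is_i\delta_{x_i}$ whose atoms are dense. Hagedorn, Kondratiev, Lytvynov and Vershik \cite{HKLV} studied its Laplace operators for the intrinsic gradient, which moves the positions $x_i$, and for the extrinsic gradient, which changes the masses $s_i$. Their idea was to regard $\eta$ as a Poisson configuration of points $(x_i,s_i)$. In the corresponding Fock space the Dirichlet form becomes a second quantization, and an infinite dimensional problem is reduced to a one-particle problem in the variables $(x,s)$. For later developments, see \cite{KLV,CKL,DSS,ESA}.

On probability measures, the intrinsic gradient is the gradient of the $L^2$-Wasserstein geometry. In dimension one, von Renesse and Sturm \cite{RS} constructed a diffusion for this gradient and the entropic measure, and D\"oring and Stannat \cite{DSt} proved a logarithmic Sobolev inequality for it. Konarovskyi and von Renesse \cite{KR} constructed a reversible dynamics of coalescing and fragmenting atoms on the line. By a theorem of Fornasier, Savar\'e and Sodini \cite{FSS}, a gradient form of this kind, when closable, is the Cheeger energy of the underlying metric measure space.

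A reference measure which is available over every closed manifold is the Dirichlet--Ferguson measure $\D$ \cite{F}, the law of a gamma measure divided by its total mass. Dello Schiavo \cite{DS1,DS2} identified its Cheeger energy over manifolds of dimension $d\ge2$. There the atoms perform independent Brownian motions with diffusivities $1/s_i$, and the masses never change. Consequently, the diffusion is not ergodic, and only one of the two inequalities in Varadhan's formula holds \cite[Sect.~1.2]{DS2}. Analysis for this operator is carried further in \cite{DMS}. A spectral gap for $\D$ is known once the extrinsic (Fleming--Viot) gradient is used \cite{St,RW}.

The theory of \cite{DS1,DS2} rests on the fact that atoms do not meet, and it excludes $d=1$. To our knowledge, it has not been known in this case what the Sobolev space of the Cheeger energy is, or whether the diffusion is ergodic.

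In this paper we answer both questions on the circle, and find that the picture is the opposite of that for $d\ge2$. A function belongs to the Sobolev space if and only if it is weakly differentiable in the position of each atom, has finite energy, and is continuous when two atoms merge. This continuity ties different values of the masses together. We prove that the spectral gap is at least $9$ for every intensity, and that the Sobolev-to-Lipschitz property and Varadhan's formula hold. Our main result is that the heat kernel is bounded, its supremum being $\exp(t^{-1/3+o(1)})$ as $t\to0$, and that the number of eigenvalues below $\lambda$ is $\exp(\lambda^{1/4+o(1)})$.

The method is that of \cite{HKLV}, with one new step. Our form is not a second quantization, because the total mass is fixed and the atoms interact. We therefore single out one atom and use it as a reservoir. The other atoms are then distributed, up to a bounded density, according to the gamma measure. The form controls a second quantization, and the one-particle operator acts on masses as well as on positions, since mass can be carried from the reservoir to any other point.

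Some questions remain. We do not prove that the heat kernel is continuous, and we do not exhibit an explicit core for the generator.

The paper is arranged as follows. Sections~\ref{s:diff} and~\ref{s:meas} introduce the gradient and the measure. In Section~\ref{s:form} we find the domain of the Dirichlet form and its intrinsic metric. Section~\ref{s:gap} contains the spectral gap and a bound on the number of large atoms. In Section~\ref{s:ultra} we pass to the Fock space and prove the main result.

\section{Differentiation on the space of probability measures}\label{s:diff}

Let $X:=\R/\mathbb Z$, with arc distance $d$ and Lebesgue measure $dx$. Let $\PP$ be the space of probability measures on $X$ with the $L^2$-Wasserstein distance $W_2$. It is compact. For a finite measure $\eta$, we write $|\eta|$ for its total mass, $\tau(\eta)$ for its set of atoms, and $\eta\{x\}$ for its mass at $x$.

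Let $\FC$ be the set of cylinder functions
$$F(\mu)=g(\langle f_1,\mu\rangle,\dots,\langle f_N,\mu\rangle),\qquad g\in C^\infty(\R^N),\ f_i\in C^\infty(X).$$
The gradient of $F$ and its squared length are
$$\nabla F(\mu,x):=\sum_i(\partial_ig)(\langle f_1,\mu\rangle,\dots,\langle f_N,\mu\rangle)f_i'(x),\qquad 
\|\nabla F\|_\mu^2:=\int_X\nabla F(\mu,x)^2\,d\mu(x).$$
If $\rho$ is a measure of mass $1-s$, then
\begin{equation}\label{move}
\frac d{dx}F(\rho+s\delta_x)=s\,\nabla F(\rho+s\delta_x,x).
\end{equation}
Hence, for \emph{all} $x,y\in X$, the atoms of $\rho$ included,
\begin{equation}\label{osc}
|F(\rho+s\delta_x)-F(\rho+s\delta_y)|^2\le s^2\int_X\nabla F(\rho+s\delta_z,z)^2\,dz .
\end{equation}
This inequality has no analog in higher dimensions.

For $\bx\in X^k$ and $\bs\in(0,1)^k$ with $|\bs|:=\sum_js_j<1$, we denote
$$\mu_{\bs,\bx}:=(1-|\bs|)\mu+\sum_{j=1}^ks_j\delta_{x_j}.$$
For $k=1$ we write $\mu_{s,x}$.

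\section{Dirichlet--Ferguson measure}\label{s:meas}

Fix $\theta>0$. Unless stated otherwise, $C$ denotes a constant which depends only on $\theta$ and may change from line to line. Consider the Poisson process on $X\times(0,\infty)$ with intensity
$$d\varkappa(x,s):=\theta\,dx\,s^{-1}e^{-s}\,ds.$$
The gamma measure $\G$ is the law of $\eta=\sum_is_i\delta_{x_i}$, where $(x_i,s_i)$ are the points of this process. For measurable $H\ge0$, the Mecke identity reads
\begin{equation}\label{mecke}
\int\sum_{x\in\tau(\eta)}H(\eta,x,\eta\{x\})\,d\G(\eta)=\iint H(\eta+s\delta_x,x,s)\,d\varkappa(x,s)\,d\G(\eta).
\end{equation}
Under $\G$, the mass $|\eta|$ has density $w^{\theta-1}e^{-w}/\Gamma(\theta)$ and is independent of $\eta/|\eta|$. The law $\D$ of $\eta/|\eta|$ is the Dirichlet--Ferguson measure with intensity $\theta\,dx$. It has full support in $\PP$ \cite{F}. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\D)$ and $L^1(\D)$.

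The next proposition is known, cf.\ \cite{DSL}. In it, $\sum_{\bx}$ runs over the $k$-tuples of distinct atoms of $\mu$, and $\mu\{\bx\}$ is the vector of their masses.

\begin{proposition}\label{palm}
For measurable $H\ge0$,
\begin{equation}\label{meckeD}
\int\sum_{\bx}H(\mu,\bx,\mu\{\bx\})\,d\D(\mu)
=\theta^k\iiint H(\mu_{\bs,\bx},\bx,\bs)\,\frac{(1-|\bs|)^{\theta-1}}{s_1\cdots s_k}\,d\bs\,d\bx\,d\D(\mu).
\end{equation}
Furthermore, with $b:=1-|\eta|$,
\begin{equation}\label{reservoir}
\iint H(\mu,\mu\{y\})\,d\mu(y)\,d\D(\mu)=\Gamma(\theta+1)\iint_{\{b>0\}}e^{|\eta|}H(\eta+b\delta_y,b)\,dy\,d\G(\eta).
\end{equation}
\end{proposition}

\begin{proof}
Write $\mu=\eta/|\eta|$ and apply \eqref{mecke} $k$ times. Denote the added masses by $Rs_j$ and the remaining mass by $R(1-|\bs|)$. The Jacobian of this substitution is $R^k$, and integrating out $R$ gives \eqref{meckeD}. For $k=1$, this shows that the left hand side of \eqref{reservoir} is the integral of $H(w\mu+(1-w)\delta_y,1-w)$ against $\theta w^{\theta-1}\,dw\,dy\,d\D(\mu)$ over $0<w<1$. So is the right hand side.
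\end{proof}

\begin{corollary}\label{ac}
The image of $d\D(\mu)\,ds\,dx$ under $(\mu,s,x)\mapsto(\mu_{s,x},x)$ is equivalent to $d\D(\mu)\,d\mu(x)$. The image of $d\D(\mu)\,ds\,d\mu(x)$ under $(\mu,s,x)\mapsto\mu_{s,x}$ is absolutely continuous with respect to $\D$.
\end{corollary}

\begin{proof}
Use \eqref{meckeD} with $k=1$ and, for the second statement, the identity $(\mu_{t,x})_{s,x}=\mu_{s+t-st,x}$.
\end{proof}

For an arc $I$ of length $|I|$, let $E_I$ and $\Var_I$ denote the conditional expectation and variance under $\D$ given the restriction of $\mu$ to $X\setminus I$. This restriction determines $\mu(I)$. Conditionally, $\mu|_I/\mu(I)$ is a Dirichlet--Ferguson measure on $I$ with intensity $\theta\,dx$. It has the stick-breaking representation \cite{Se}: with $a:=\theta|I|$,
\begin{equation}\label{stick}
\mu|_I=\sum_{k\ge1}s_k\delta_{X_k},\qquad s_k=R_{k-1}-R_k,\qquad R_0=\mu(I),\qquad R_k=R_{k-1}U_k^{1/a}.
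\end{equation}
Here all $U_k$ and $X_k$ are independent, and uniformly distributed on $(0,1)$ and $I$, respectively. The mass $s_1$ is that of an atom drawn from $\mu|_I/\mu(I)$.

\section{Dirichlet form}\label{s:form}

For $F\in\FC$, we define
$$\E(F):=\int\|\nabla F\|_\mu^2\,d\D(\mu),\qquad \E_1(F):=\E(F)+\|F\|^2.$$

Let $\W$ be the set of $F\in L^2(\D)$ for which there is $V\in L^2(d\D(\mu)\,d\mu(x))$ with the following property. For a.e.\ $(\mu,s)\in\PP\times(0,1)$, there exists a continuous function $\Phi\in H^1(X)$ such that
\begin{itemize}
\item[(i)] $\Phi(x)=F(\mu_{s,x})$ and $\Phi'(x)=sV(\mu_{s,x},x)$ for Lebesgue-a.e.\ $x$;
\item[(ii)] $\Phi(x)=F(\mu_{s,x})$ for every $x\in\tau(\mu)$.
\end{itemize}
By Corollary~\ref{ac}, these conditions do not depend on the versions of $F$ and $V$, and $V$ is determined by $F$. We denote $\nabla F:=V$. By \eqref{move}, $\FC\subset\W$ and the two meanings of $\nabla F$ agree. Condition (ii) expresses continuity of $F$ when the moving atom merges with another one.

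\begin{proposition}\label{closed}
The operator $(\nabla,\W)$ is closed. Hence $(\E,\FC)$ is closable, and its closure satisfies $D(\E)\subset\W$. This closure is a regular, strongly local, conservative Dirichlet form.
\end{proposition}

\begin{proof}
Let $F_n\in\W$, $F_n\to F$ and $\nabla F_n\to V$ in $L^2$. By \eqref{meckeD}, along a subsequence, the functions $\Phi_n$ converge in $H^1(X)$, hence uniformly, for a.e.\ $(\mu,s)$. The limit satisfies (i). We may also assume that $F_n\to F$ a.e., and then (ii) passes to the limit by Corollary~\ref{ac}. The last statement follows from the chain rule, the Stone--Weierstrass theorem, and $\E(1)=0$.
\end{proof}

By \cite{FSS}, $(\E,D(\E))$ is the Cheeger energy of $(\PP,W_2,\D)$. We denote its generator by $L$ and put $T_t:=e^{tL}$. By \cite{FOT}, this semigroup is associated with a diffusion on $\PP$.

\begin{theorem}\label{domain}
We have $D(\E)=\W$.
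\end{theorem}

\begin{proof}
We approximate $F\in\W$ by polynomials. Fix $n\in\N$. Below, $\pi$ is a partition of $\{1,\dots,n\}$ into blocks $B_1,\dots,B_k$ of sizes $n_1,\dots,n_k$, where $k$ depends on $\pi$.

Consider families $f=(f_\pi)$ with $f_\pi\in H^1(X^k)$, one variable for each block. We call $f$ \emph{compatible} if the following holds whenever $\pi'$ is obtained from $\pi$ by uniting $B_i$ and $B_j$: for a.e.\ $(x_l)_{l\ne i}$, the continuous version of $x_i\mapsto f_\pi(\bx)$ takes the value $f_{\pi'}((x_l)_{l\ne i})$ at $x_i=x_j$. The compatible families form a closed subspace $\mathcal K_n$ of $\bigoplus_\pi H^1(X^k)$. A function $f\in C^\infty(X^n)$ defines an element of $\mathcal K_n$ through its restrictions to the diagonals. Lemma~\ref{dense} below shows that these elements are dense.

For $f\in\mathcal K_n$, let
$$P_f(\mu):=\sum_\pi\sum_{\bx}w_\pi(\mu,\bx)f_\pi(\bx),\qquad w_\pi(\mu,\bx):=\prod_{j=1}^k\mu\{x_j\}^{n_j}.$$
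The weights $w_\pi(\mu,\bx)$ are the probabilities of the outcomes of an $n$-sample from $\mu$, so they sum to one. Let $\bS$ have density proportional to $(1-|\bs|)^{\theta-1}\prod_js_j^{n_j-1}$, and let $E_\pi$ denote expectation over independent $\bS$ and $\mu\sim\D$. Then $E_\pi S_j=n_j/(n+\theta)$. By \eqref{meckeD},
\begin{equation}\label{ewens}
\int\sum_{\bx}w_\pi(\mu,\bx)H(\mu,\bx)\,d\D(\mu)=p_\pi\int_{X^k}E_\pi H(\mu_{\bS,\bx},\bx)\,d\bx,
\end{equation}
where $p_\pi:=\theta^k\Gamma(\theta)\prod_j\Gamma(n_j)/\Gamma(\theta+n)$.

Let $f$ be smooth. Then $P_f(\mu)=\int f\,d\mu^{\otimes n}$, and approximating $f$ in $C^1$ by trigonometric polynomials shows that $P_f\in D(\E)$. If $x$ is an atom of mass $s$, then \eqref{move} gives
$$s\,\nabla P_f(\mu,x)=\sum_{\pi,\bx,j:\ x_j=x}w_\pi(\mu,\bx)\,\partial_jf_\pi(\bx).$$
The sum of $n_jw_\pi(\mu,\bx)$ over the same indices equals $ns$. So the Cauchy--Schwarz inequality and \eqref{ewens} yield
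\begin{equation}\label{Pf}
\|P_f\|^2\le\sum_\pi p_\pi\|f_\pi\|_{L^2}^2,\qquad 
\E(P_f)\le n\sum_\pi p_\pi\sum_j n_j^{-1}\|\partial_jf_\pi\|_{L^2}^2 .
\end{equation}
The first bound holds for every family $f$. By density, $P_f\in D(\E)$ and the second bound holds for all $f\in\mathcal K_n$.

Now let $F\in\W$, and define
$$f_\pi(\bx):=E_\pi F(\mu_{\bS,\bx}),\qquad \mathbf B_nF:=P_f .$$
We can write $\mu_{\bS,\bx}=\mu'_{S_i,x_i}$, where $\mu'$ is formed from $\mu$ and the atoms $x_l$, $l\ne i$. When these $x_l$ are uniformly distributed, the law of $(\mu',S_i)$ is absolutely continuous with respect to $d\D\,ds$, by \eqref{meckeD}. Hence (i) gives $\partial_if_\pi(\bx)=E_\pi[S_i\nabla F(\mu_{\bS,\bx},x_i)]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{kernelgrad}
\sum_jn_j^{-1}|\partial_jf_\pi(\bx)|^2\le\frac1{n+\theta}\,E_\pi\|\nabla F\|^2_{\mu_{\bS,\bx}}.
\end{equation}
Together with \eqref{ewens}, this shows that $f_\pi\in H^1(X^k)$. Next, $x_j\in\tau(\mu')$ for $j\ne i$, and replacing $S_i,S_j$ by their sum gives the vector $\bS$ of the partition $\pi'$. So (ii) implies that $f$ is compatible. By \eqref{ewens}--\eqref{kernelgrad},
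$$\mathbf B_nF\in D(\E),\qquad \E(\mathbf B_nF)\le\int\|\nabla F\|_\mu^2\,d\D(\mu).$$

The operator $\mathbf B_n$ draws a sample $z_1,\dots,z_n$ from $\mu$ and then averages $F$ over the Dirichlet--Ferguson measure with intensity $\theta\,dx+\sum_l\delta_{z_l}$. By \eqref{ewens}, it is a contraction in $L^2(\D)$. Under the latter measure, the integral of $h\in C(X)$ has mean $(\theta\int h\,dx+\sum_lh(z_l))/(n+\theta)$ and variance at most $\sup h^2/n$. By the law of large numbers, $\mathbf B_nF\to F$ in $L^2(\D)$ for continuous $F$, and hence for all $F$. An $L^2$-limit of functions of bounded energy lies in $D(\E)$. So the theorem is reduced to the following lemma.
\end{proof}

\begin{lemma}\label{dense}
The set $C^\infty(X^n)$ is dense in $\mathcal K_n$.
\end{lemma}

\begin{proof}
Here constants may depend on $n$. Let $f\in\mathcal K_n$ vanish on all partitions with fewer than $k$ blocks; for $k=1$ this is no restriction. It suffices to find $g$ in the closure of $C^\infty(X^n)$ which agrees with $f$ on all partitions with at most $k$ blocks. Indeed, we may then pass to $f-g$ and to $k+1$.

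Fix $\pi$ with $k$ blocks, and let $\varrho(\bx):=\min_{i\ne j}d(x_i,x_j)$, with $\varrho:=1$ if $k=1$. If $\psi\in H^1(X^k)$ vanishes on the diagonals in the sense of the compatibility condition, then Hardy's inequality on each line gives
\begin{equation}\label{hardy}
\|\psi/\varrho\|_{L^2}\le C\|\psi\|_{H^1}.
\end{equation}
This applies to $f_\pi$. Cutting off and mollifying, we see that $f_\pi$ is the $H^1$-limit of smooth functions $\psi_m$ which vanish near $\{\varrho=0\}$.

Choose representatives $r_j\in B_j$. Let $q(x):=\sin^2\pi x$, and let $\chi$ be smooth with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For smooth $\psi$ vanishing near $\{\varrho=0\}$, define a smooth function on $X^n$ by
$$(A\psi)(\mathbf z):=\psi(z_{r_1},\dots,z_{r_k})\prod_{j}\ \prod_{l\in B_j\setminus\{r_j\}}\ \prod_{i\ne j}\chi\Big(\frac{q(z_l-z_{r_j})}{q(z_{r_i}-z_{r_j})}\Big).$$
Then $(A\psi)_\pi=\psi$. Let $\sigma$ be another partition. If two representatives lie in one block of $\sigma$, then $(A\psi)_\sigma=0$. If they do not, and $\sigma$ has $k$ blocks, then some $l\in B_j$ shares a block with some $r_i$, $i\ne j$. The corresponding factor is $\chi(1)=0$. Thus $(A\psi)_\sigma=0$ for all $\sigma\ne\pi$ with at most $k$ blocks.

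Since $|q'|\le2\pi\sqrt q$, the gradient of $A\psi$ is bounded by $C(|\nabla\psi|+|\psi|/\varrho)$, evaluated at $(z_{r_1},\dots,z_{r_k})$. By \eqref{hardy}, $\|A\psi\|_{\mathcal K_n}\le C\|\psi\|_{H^1}$. So $A\psi_m$ converges in $\mathcal K_n$. The sum of these limits over all $\pi$ with $k$ blocks is the required $g$.
\end{proof}

\begin{remark}
The operators $\mathbf B_n$ are those from which Ethier and Griffiths \cite{EG} built the Fleming--Viot semigroup, the counterpart for $\D$ of the extrinsic semigroup of \cite{HKLV}. Sobolev norms on all diagonals with the weights $p_\pi$ were used by Le Jan and Raimond \cite{LR} to define sticky flows on the circle.
\end{remark}

\begin{corollary}\label{SL}
A function $F$ belongs to $D(\E)$ and satisfies $\|\nabla F\|_\mu\le1$ a.e.\ if and only if it has a version which is $1$-Lipschitz with respect to $W_2$.
\end{corollary}

\begin{proof}
Let $F$ be $1$-Lipschitz. Then $\Phi(x):=F(\mu_{s,x})$ is Lipschitz and satisfies (ii), and we define $V$ by (i). The map $\bx\mapsto F(\mu_{\bs,\bx})$ is $1$-Lipschitz for the metric $(\sum_js_jd(x_j,x_j')^2)^{1/2}$. By Rademacher's theorem, $\sum_js_jV(\mu_{\bs,\bx},x_j)^2\le1$ a.e. Since $k$ is arbitrary, \eqref{meckeD} gives $\int V^2\,d\mu\le1$ a.e. So $F\in\W=D(\E)$.

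Conversely, let $\|\nabla F\|_\mu\le1$, and let $f$ be the kernel of $\mathbf B_nF$. By \eqref{kernelgrad}, the component of $f$ for the partition into singletons has an $n^{-1/2}$-Lipschitz version $\bar f$ on $X^n$. By compatibility and induction, all the other components are restrictions of $\bar f$. Therefore $\mathbf B_nF(\mu)=\int\bar f\,d\mu^{\otimes n}$ a.e. Taking the $n$-th power of an optimal coupling, we see that this function is $1$-Lipschitz. Now let $n\to\infty$ and use the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{corollary}\label{varadhan}
Let $A,B\subset\PP$ be Borel sets of positive measure, and let $A^*,B^*$ be the supports of the restrictions of $\D$ to them. Then
$$\lim_{t\to0}4t\log\int_AT_t1_B\,d\D=-\inf\{W_2(\mu,\mu')^2\mid \mu\in A^*,\ \mu'\in B^*\}.$$
\end{corollary}

\begin{proof}
The theorem of Hino and Ram\'irez \cite{HR} applies to every local conservative Dirichlet form on a probability space. In our normalization, it states that the limit is $-\mathsf d^2$, where $\mathsf d$ is the supremum of $\operatorname{ess\,inf}_BF-\operatorname{ess\,sup}_AF$ over all bounded $F\in D(\E)$ with $\|\nabla F\|_\mu\le1$. By Corollary~\ref{SL}, $\mathsf d$ is the distance between $A^*$ and $B^*$.
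\end{proof}

\section{Spectral gap}\label{s:gap}

For an arc $I$, we denote $\|\nabla F\|^2_{\mu,I}:=\int_I\nabla F(\mu,x)^2\,d\mu(x)$.

\begin{theorem}\label{gap}
For every $\theta>0$ and $F\in D(\E)$,
$$\Var_\D(F)\le\tfrac19\,\E(F).$$
In particular, the diffusion is ergodic. Moreover, for each arc $I$ and $F\in\FC$,
\begin{equation}\label{localP}
\Var_I(F)\le\tfrac49\,\mu(I)\,|I|^2\,E_I\|\nabla F\|^2_{\mu,I}.
\end{equation}
\end{theorem}

\begin{proof}
Let $F\in\FC$. We work conditionally on $\mu|_{X\setminus I}$ and use \eqref{stick}. Let $\mathcal F_k$ be generated by $(U_j,X_j)$, $j\le k$, and put $e_k:=s_k^2\,\nabla F(\mu,X_k)^2$.

Fix $k$ and condition also on $\mathcal F_{k-1}$; the resulting expectation is denoted by $E$. Write $E[F\mid\mathcal F_k]=u(U_k,X_k)$, and let $v(t)$ be the mean of $u(t,\cdot)$ over $I$. By \eqref{move} and the Poincar\'e inequality on $I$,
\begin{equation}\label{pos}
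E\,|u(U_k,X_k)-v(U_k)|^2\le\pi^{-2}|I|^2\,Ee_k .
\end{equation}

Let $\mu^*$ be obtained from $\mu$ by moving the atom $s_{k+1}$ from $X_{k+1}$ to $X_k$. By \eqref{stick}, $\mu^*$ has the same form as $\mu$, with $U_k$ replaced by $U_kU_{k+1}$ and the later variables shifted by one place. Hence
$$E[F(\mu^*)\mid U_k=t]=\int_0^1v(tt')\,dt'=:w(t).$$
For $\varphi\in H^1(I)$ and every $x\in I$, the squared difference between $\varphi(x)$ and the mean of $\varphi$ is at most $|I|^2/3$ times the mean of $(\varphi')^2$. We apply this to $F$ as a function of $X_{k+1}$, at the point $x=X_k$. With Jensen's inequality, we get
\begin{equation}\label{mass}
\int_0^1(v-w)^2\,dt\le\tfrac13|I|^2\,Ee_{k+1}.
\end{equation}
Since $v=(tw)'$, we have $v^2-(v-w)^2=(tw^2)'$. Therefore
$$\int_0^1(v-w)^2\,dt=\int_0^1v^2\,dt-\Big(\int_0^1v\,dt\Big)^2,$$
a classical property of the Ces\`aro operator \cite{BHS}. So the left hand sides of \eqref{pos} and \eqref{mass} add up to the conditional variance of $E[F\mid\mathcal F_k]$ given $\mathcal F_{k-1}$. Summing over $k$, we obtain
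$$\Var_I(F)\le\big(\pi^{-2}+\tfrac13\big)|I|^2\,E_I\sum_ke_k .$$
This proves \eqref{localP}, because $\pi^{-2}+\frac13<\frac49$ and $\sum_ke_k\le\mu(I)\|\nabla F\|^2_{\mu,I}$.

For $I=X$ the functions are periodic, and the constants $\pi^{-2}$ and $\frac13$ improve to $(2\pi)^{-2}$ and $\frac1{12}$. This gives the first statement on $\FC$, hence on $D(\E)$.
\end{proof}

We now deduce that a function of moderate energy cannot be concentrated on measures which are spread over many atoms. Let $n_\eps(\mu)$ be the number of atoms of mass at least $\eps$, and let $m_\eps(\mu)$ be the total mass of the other atoms.

\begin{proposition}\label{lyap}
For $F\in\FC$, $\eps\in(0,\frac12]$, $r\in(0,1]$ and $J\in\N$,
\begin{align}
\int F^2n_\eps\,d\D&\le2r\,\E(F)+C\big(r^{-1/3}+\log^2\eps\big)\|F\|^2,\label{count}\\
\int F^2m_\eps\,d\D&\le J^{-2}\E(F)+2(J+\theta)\eps\,\|F\|^2.\label{dust}
\end{align}
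\end{proposition}

\begin{proof}
Let $0\le\xi\le1$ be measurable. From $F^2\le2(F-E_IF)^2+2(E_IF)^2$ and \eqref{localP},
\begin{equation}\label{loc}
E_I[F^2\xi]\le\mu(I)|I|^2E_I\|\nabla F\|_{\mu,I}^2+2E_I[F^2]\,E_I[\xi].
\end{equation}

To prove \eqref{dust}, divide $X$ into $J$ equal arcs $I$, and let $\xi_I$ be the mass of the atoms in $I$ which are smaller than $\eps$. By \eqref{stick},
$$E_I\xi_I=\mu(I)\big(1-(1-\eps/\mu(I))_+^{\theta/J}\big)\le(1+\theta/J)\eps.$$
Now integrate \eqref{loc} and sum over $I$.

To prove \eqref{count}, let $I$ run over all dyadic subintervals of $[0,1)$. Let $\xi_I$ be the indicator of the event that each half of $I$ contains an atom of mass at least $\eps$. A binary tree with $n$ leaves has $n-1$ branching points, so $n_\eps\le1+\sum_I\xi_I$.

Call $I$ heavy if $\mu(I)|I|^2>r$, and light otherwise. There are at most $\min\{2^k,4^{-k}/r\}$ heavy arcs of length $2^{-k}$, hence at most $Cr^{-1/3}$ in all. (This count goes back to Birman and Solomyak \cite{BS}.)

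For light arcs we use \eqref{loc}. This is possible because lightness is determined by $\mu|_{X\setminus I}$. Along the arcs containing a given point, $\mu(I)|I|^2$ decreases at least by the factor $4$ at each step. Hence
$$\sum_{I\text{ light}}\mu(I)|I|^2\|\nabla F\|_{\mu,I}^2\le\tfrac43\,r\,\|\nabla F\|_\mu^2.$$
The proportion $t$ of $\mu(I)$ which lies in the left half of $I$ has the beta distribution with both parameters equal to $\theta|I|/2$. Its density is at most $C|I|/(t(1-t))$. So $E_I\xi_I\le C|I|\log(1/\eps)$, and $E_I\xi_I=0$ if $\mu(I)<\eps$. Therefore, for every $\mu$,
$$\sum_IE_I\xi_I\le C\log(1/\eps)\sum_{k\ge0}2^{-k}\min\{2^k,1/\eps\}\le C\log^2\eps .$$
Since $\int E_I[F^2]E_I[\xi_I]\,d\D=\int F^2E_I[\xi_I]\,d\D$, inequality \eqref{count} follows.
\end{proof}

\section{Ultracontractivity of the semigroup}\label{s:ultra}

\begin{theorem}\label{main}
Let $\theta>0$. For each $t>0$, the operator $T_t$ has a bounded kernel $p_t$ with respect to $\D$, and
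$$\log\|p_t\|_\infty=t^{-1/3+o(1)}\quad\text{as }t\to0.$$
The spectrum of $-L$ is discrete. The number $N(\lambda)$ of its eigenvalues in $[0,\lambda]$, counted with multiplicity, satisfies
$$\log N(\lambda)=\lambda^{1/4+o(1)}\quad\text{as }\lambda\to\infty.$$
\end{theorem}

\begin{proof}
We will prove below that, for all sufficiently large $K\in\N$,
\begin{gather}
\|F\|^2\le CK^{-4}\E(F)+e^{CK\log K}\|F\|_1^2,\qquad F\in D(\E),\label{super}\\
N(CK^4\log^2K)\ge e^{K/8}.\label{lower}
\end{gather}
Inequality \eqref{super} is a super Poincar\'e inequality in the sense of Wang \cite{W}, and we use it in Nash's manner.

Fix $q\in(\frac14,1)$. By \eqref{super}, $\|F\|^2\le r\E(F)+\exp(r^{-q})\|F\|_1^2$ for all small $r$. Let $F\in L^2(\D)$ with $\|F\|_1\le1$, and put $v(t):=\log\|T_tF\|^2$. As long as $v$ exceeds a constant depending on $q$ and $\theta$, we may apply this inequality to $T_tF$ with $r=(v-1)^{-1/q}$. We get
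$$v'=-2e^{-v}\E(T_tF)\le-(v-1)^{1/q}.$$
Hence $v(t)\le C_q\,t^{-q/(1-q)}$ for $t\le1$. By duality, $\|T_t\|_{L^1\to L^\infty}\le\|T_{t/2}\|^2_{L^1\to L^2}$. So $p_t$ exists and is bounded. Letting $q\downarrow\frac14$, we obtain $\log\|p_t\|_\infty\le t^{-1/3+o(1)}$.

Since $\D$ is a probability measure, $T_t$ has trace at most $\|p_t\|_\infty$. So the spectrum is discrete and
\begin{equation}\label{trace}
N(\lambda)\le e^{\lambda t}\|p_t\|_\infty .
\end{equation}
With $t=\lambda^{-3/4}$, this gives the upper bound for $N(\lambda)$. The lower bound is \eqref{lower}. Finally, \eqref{lower} and \eqref{trace} with $\lambda=t^{-4/3+\alpha}$, where $\alpha>0$ is arbitrarily small, give the lower bound for $\|p_t\|_\infty$.

It remains to establish \eqref{super} and \eqref{lower}. This is done in the three lemmas below.
\end{proof}

Let $\EE$ denote expectation with respect to $d\G(\eta)\,dy$, where $y\in X$. As before, $b=1-|\eta|$. On $\{b>0\}$, put $\iota(\eta,y):=\eta+b\delta_y\in\PP$. The atom at $y$ is the reservoir. For $F\in\FC$, we define
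$$\hat F(\eta,y):=b\,F(\iota(\eta,y))\ \text{ if }b>0,\qquad \hat F(\eta,y):=0\ \text{ otherwise}.$$

Let $1/\eps\ge2$ be an integer. Divide $X$ into arcs of length $\eps^2$, and $[\eps,\infty)$ into intervals of length $\eps^2$. We call their products cells. Let $\mathcal A_\eps$ be the $\sigma$-algebra generated by the numbers of points $(x_i,s_i)$ of $\eta$ in the cells and by the arc containing $y$.

\begin{lemma}\label{fock}
For $F\in\FC$,
$$\EE\big(\hat F-\EE[\hat F\mid\mathcal A_\eps]\big)^2\le C\eps\,\E_1(F).$$
\end{lemma}

\begin{proof}
For $t\in(0,1)$, let
$$\Theta(\eta,y,t):=2\cdot1_{\{b>0\}}F(\iota(\eta,y))^2+2\cdot1_{\{b>t\}}\int_X\nabla F(\iota(\eta+t\delta_z,y),z)^2\,dz.$$
If $b>t$, then $\iota(\eta+t\delta_x,y)$ is obtained from $\iota(\eta,y)$ by moving the mass $t$ from $y$ to $x$. So \eqref{osc} gives, for all $\eta$ and all $x\in X$,
\begin{equation}\label{key}
|\hat F(\eta+t\delta_x,y)-\hat F(\eta,y)|^2\le t^2\,\Theta(\eta,y,t).
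\end{equation}
(For $b\le t$ this is immediate.) By \eqref{mecke} and \eqref{reservoir},
\begin{equation}\label{Theta}
M:=\EE\int_0^1\Theta\,dt\le C\,\EE\Big[1_{\{b>0\}}\Big(F(\iota)^2+\int_X\nabla F(\iota,z)^2\,d\eta(z)\Big)\Big]\le C\E_1(F).
\end{equation}

The conditional expectation given $\mathcal A_\eps$ is the product of two commuting orthogonal projections, $\Pi$ acting on $\eta$ and $\Pi'$ acting on $y$. It suffices to treat them separately. Since $\partial_y\hat F=b^2\,\nabla F(\iota,y)$ on $\{b>0\}$, the Poincar\'e inequality on arcs and \eqref{reservoir} give $\EE(\hat F-\Pi'\hat F)^2\le C\eps^4\E(F)$.

For $\Pi$, we follow \cite[Sect.~5]{HKLV} and identify $L^2(\G)$ with the symmetric Fock space over $L^2(\varkappa)$; see also \cite[Chap.~18]{LP}. The annihilation operator at $(x,s)$ maps $\hat F$ to
$$\varphi(x,s):=\hat F(\eta+s\delta_x,y)-\hat F(\eta,y).$$
Note that $|\varphi(x,s)|$ is bounded by a multiple of $\min\{s,1\}$, so $\varphi$ is square integrable. Let $p$ be the orthogonal projection in $L^2(\varkappa)$ onto the functions which are constant on each cell and vanish for $s<\eps$. Checking on exponential vectors, we see that $\Pi$ is the second quantization $\Exp(p)$. On the $n$-particle space, $1-p^{\otimes n}$ is dominated by the sum of the $n$ copies of $1-p$. Thus $1-\Pi\le d\Exp(1-p)$, that is,
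$$\EE(\hat F-\Pi\hat F)^2\le\EE\,\|(1-p)\varphi\|^2_{L^2(\varkappa)} .$$

We are left with a one-particle estimate. On each cell, $\varkappa$ is a product measure whose density varies by a bounded factor. Bounding the variance on a cell by the sum of the variances in $x$ and in $s$, we get
\begin{align*}
\|(1-p)\varphi\|^2_{L^2(\varkappa)}\le{}&\int_{\{s<\eps\}}\varphi^2\,d\varkappa+C\eps^4\int|\partial_x\varphi|^2\,d\varkappa\\
&+C\eps^{-2}\int_{\{s\ge\eps\}}\int_0^{\eps^2}|\varphi(x,s+t)-\varphi(x,s)|^2\,dt\,d\varkappa(x,s).
\end{align*}
By \eqref{key}, the first term has expectation at most $\theta\eps M$. In the second term,
$$\partial_x\varphi=(b-s)_+\,s\,\nabla F(\iota(\eta+s\delta_x,y),x),$$
so its expectation is at most $C\eps^4M$. In the third term, we apply \eqref{key} to $\eta+s\delta_x$ and then use \eqref{mecke}. Its expectation is at most
$$C\eps^2\,\EE\int_{\{s\ge\eps\}}\int_0^1\Theta(\eta+s\delta_x,y,t)\,dt\,d\varkappa(x,s)=C\eps^2\,\EE\Big[n_\eps(\eta)\int_0^1\Theta\,dt\Big].$$
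This is at most $C\eps M$, because $\Theta=0$ unless $|\eta|<1$, in which case $n_\eps(\eta)\le1/\eps$. By \eqref{Theta}, the lemma follows.
\end{proof}

\begin{lemma}
Inequality \eqref{super} holds for all sufficiently large $K$.
\end{lemma}

\begin{proof}
It suffices to consider $F\in\FC$. Put $\beta:=K^{-3}$, $\eps:=K^{-10}$ and $n_0:=AK$, where $A\ge2$ is an integer to be chosen. We use
$$1\le m_\beta+1_{\{n_\eps>n_0\}}+(1-m_\beta)1_{\{n_\eps\le n_0\}}.$$
By \eqref{dust} with $J=K^2$, and by \eqref{count} with $r=K^{-3}$,
\begin{align*}
\int F^2m_\beta\,d\D&\le K^{-4}\E(F)+CK^{-1}\|F\|^2,\\
\int_{\{n_\eps>n_0\}}F^2\,d\D&\le K^{-4}\E(F)+CA^{-1}\|F\|^2.
\end{align*}
We fix $A$ so that $CA^{-1}\le\frac14$.

Let $B\in\mathcal A_\eps$ be the event that $n_\eps(\eta)\le n_0$ and $\eta$ has no atom of mass $\ge1$. Since $1-m_\beta(\mu)=\int1_{\{\mu\{y\}\ge\beta\}}\,d\mu(y)$, formula \eqref{reservoir} gives
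$$\int_{\{n_\eps\le n_0\}}F^2(1-m_\beta)\,d\D\le C\beta^{-2}\,\EE[\hat F^21_B].$$
The event $B$ is a finite union of minimal events of $\mathcal A_\eps$. Each cell below the level $s=1$ has $\varkappa$-measure at least $c\eps^4$, where $c:=\min\{1,\theta/e\}$. All cells together have measure at most $\theta(1+\log(1/\eps))$. So each of these minimal events has probability at least
$$p_*:=\eps^2\,(\eps/e)^\theta\,\frac{(c\eps^4)^{n_0}}{n_0!}\ge e^{-CK\log K}.$$
On $B$, we therefore have $|\EE[\hat F\mid\mathcal A_\eps]|\le p_*^{-1}\EE|\hat F|$. Also $\EE|\hat F|\le C\|F\|_1$, by \eqref{reservoir}. By Lemma~\ref{fock},
$$\EE[\hat F^21_B]\le C\eps\,\E_1(F)+Cp_*^{-1}\|F\|_1^2.$$
Since $\beta^{-2}\eps=K^{-4}$, the three estimates add up to
$$\|F\|^2\le CK^{-4}\E(F)+\big(\tfrac14+CK^{-1}\big)\|F\|^2+e^{CK\log K}\|F\|_1^2 .$$
For large $K$, the middle term is absorbed into the left hand side.
\end{proof}

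\begin{lemma}
Inequality \eqref{lower} holds for all sufficiently large $K$.
\end{lemma}

\begin{proof}
For $\omega\in\{0,1\}^K$, let $\sigma_\omega:=K^{-1}\sum_{j=1}^K\delta_{c_j}$, where $c_j:=(j+\omega_j/4)/K$. By the Gilbert--Varshamov bound, there are at least $e^{K/8}$ words $\omega$ any two of which differ in at least $K/4$ places. For two such words, at least a quarter of the mass of $\sigma_\omega$ is at distance $\ge1/(4K)$ from the support of $\sigma_{\omega'}$. So the open balls of radius $R:=1/(16K)$ around these measures are disjoint.

Fix $\omega$, and let $h:=R^2/4$. Consider the event that $\mu$ has atoms $x_1,\dots,x_K$ with
$$d(x_j,c_j)\le R/4,\qquad (1-h)/K\le\mu\{x_j\}\le(1-h/2)/K .$$
On this event, $W_2(\mu,\sigma_\omega)^2\le R^2/16+h/4<R^2/4$. Such a $K$-tuple is unique, since the remaining mass is at most $h$. By \eqref{meckeD}, the event has probability at least
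$$\theta^K(R/2)^K(h/2K)^K(h/2)^\theta\ge e^{-CK\log K}.$$

Following Brooks \cite{Br}, we take exponential test functions
$$F_\omega:=\big(e^{\alpha(R-W_2(\cdot,\sigma_\omega))}-1\big)_+.$$
With $\alpha=CK^2\log K$ and $C$ large enough, the above probability bound gives $\|F_\omega\|\ge1$. By Corollary~\ref{SL} and the chain rule, $F_\omega\in D(\E)$ and $\|\nabla F_\omega\|_\mu\le\alpha(F_\omega+1)$. Hence $\E(F_\omega)\le4\alpha^2\|F_\omega\|^2$. The functions $F_\omega$ vanish outside disjoint balls, so they are orthogonal both in $L^2(\D)$ and with respect to $\E$. The min-max principle gives $N(4\alpha^2)\ge e^{K/8}$.
\end{proof}

\begin{corollary}
For $t\ge1$, we have $\|p_t-1\|_\infty\le Ce^{-9t}$. Furthermore, the logarithmic Sobolev inequality holds:
$$\int F^2\log\frac{F^2}{\|F\|^2}\,d\D\le C\,\E(F),\qquad F\in D(\E).$$
\end{corollary}

\begin{proof}
For the first statement, write $T_t=T_{1/2}T_{t-1}T_{1/2}$, and apply Theorem~\ref{main} to the outer factors and Theorem~\ref{gap} to the middle one. Next, boundedness of $T_1$ from $L^2$ to $L^4$ implies a defective logarithmic Sobolev inequality, and the spectral gap removes the defect; see \cite[Sect.~5.1, 5.2]{BGL}.
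\end{proof}

\begin{remark}
Suppose that condition (ii) is dropped from the definition of $\W$. The proof of Proposition~\ref{closed} shows that the resulting form is still closed, and it extends $\E$. It is the form of independent Brownian atoms, and every square integrable function of the ranked masses lies in its kernel. For $d\ge2$, this larger form is the Cheeger energy \cite{DS2}. On the circle, by Theorems~\ref{domain} and~\ref{main}, the single condition (ii) turns it into a form with discrete spectrum and a bounded heat kernel.
\end{remark}

\end{document}
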